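\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,latexsym}

\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example0}[thm]{Example}
\newtheorem{remark0}[thm]{Remark}
\newtheorem{question0}[thm]{Question}
\newenvironment{exm}{\begin{example0}\rm}{\end{example0}}
\newenvironment{rem}{\begin{remark0}\rm}{\end{remark0}}
\newenvironment{ques}{\begin{question0}\rm}{\end{question0}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\mbox{$\Box$}\vskip 6pt}

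\title{Simple \L-analytic Maps Have Complex Milnor Fibrations\footnote{AMS subject classifications 32S55, 32S40, 58E20, 14P15.\newline Keywords: real Milnor fibration, \L-weight, monodromy theorem, harmonic morphism}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=14pt
\maketitle

\begin{abstract}
We prove that the Milnor fibration of a real analytic, horizontally weakly conformal function $\R^n\rightarrow\C$ is fiber homotopy equivalent to the complex Milnor fibration of its holomorphic extension, with no hypothesis on the critical locus. The monodromy theorem and A'Campo's theorem therefore hold for simple \L-analytic functions and for harmonic morphisms from analytic Riemannian manifolds to surfaces. We also prove that the critical locus of the extension has dimension at least $n/2$, with equality exactly when the function is a holomorphic isolated singularity in suitable real analytic coordinates.
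\end{abstract}

\sloppy

\section{Introduction}\label{sec:intro}

Let $\U$ be an open neighborhood of the origin in $\R^n$, and let $f:(\U,\0)\rightarrow(\R^2,\0)=(\C,0)$ be real analytic and not constant near $\0$. We write $B_\epsilon$ and $\B_\epsilon$ for the {\it open} balls of radius $\epsilon$ about the origin in $\R^n$ and in $\C^n$, and $\D_\delta^*$ for the punctured open disk of radius $\delta$ in $\C$.

When $n$ is even and $f$ is holomorphic, the map $f:B_\epsilon\cap f^{-1}(\D_\delta^*)\rightarrow\D_\delta^*$ is a locally trivial fibration for $0<\delta\ll\epsilon\ll1$. These complex Milnor fibrations are very special. The eigenvalues of the monodromy are roots of unity, the Lefschetz number of the monodromy vanishes at a critical point, and the cohomology of the fiber carries a mixed Hodge structure.

Milnor \cite{milnor} also obtained a fibration for a real map with an isolated critical point. Here the special properties are lost. For instance, Looijenga's construction \cite{looijenga} produces the connected sum of two figure-eight knots as a link, and no eigenvalue of its monodromy is a root of unity.

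Massey \cite{massey} removed the hypothesis of an isolated critical point by means of a strong \L ojasiewicz inequality. His criterion for this inequality is that the {\it \L-weight} of $f$, a number between $0$ and $1$, be positive. The \L-weight is $1$ exactly when the gradients of the two components of $f$ are everywhere orthogonal and of equal length; such an $f$ is called {\it simple \L-analytic}. Simple \L-analytic functions need not be holomorphic in any coordinates (see Example~\ref{exm:quat}). Massey's theorem gives them a Milnor fibration, but says nothing about what that fibration looks like. So we ask: {\bf which fibrations occur, and do they obey the laws of complex singularity theory?}

\bigskip

The same functions are familiar in differential geometry, where the gradients are taken in an arbitrary Riemannian metric.

\begin{defn}\label{def:semi} A real analytic map $G$ between real analytic Riemannian manifolds is {\bf semiconformal} (or {\bf horizontally weakly conformal}) if $d_xG\circ(d_xG)^*$ is a scalar multiple of the identity at every point $x$.
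\end{defn}

For Euclidean metrics, these are Massey's simple \L-analytic maps. By the theorem of Fuglede and Ishihara and elliptic regularity, every harmonic morphism between real analytic Riemannian manifolds is semiconformal; see \cite{bairdwood}.

Earlier work on the critical points of such maps concerns mostly low dimensions or low degrees. In dimension four, harmonic morphisms to surfaces have been related to almost Hermitian structures by Wood, Ville, and Makki and Ville; see \cite{makkiville} and its references. The quadratic maps were classified by Ou and Wood \cite{ouwood}, \cite{ou}. Ababou, Baird and Brossard \cite{abb} showed that semiconformal polynomials are harmonic, and Riedler \cite{riedler} gives many polynomial examples which are not of complex type. The existence of Milnor fibrations for harmonic morphisms is used in \cite{reis}. We know of no earlier general result on the monodromy.

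\bigskip

Let $F$ be the {\bf complexification} of $f$, i.e., the holomorphic function near $\0\in\C^n$ which has the same Taylor series as $f$. We stress that $F$ is one function of $n$ complex variables; we do not complexify the two components of $f$ separately. Let $\Sigma F$ be its critical locus.

\medskip

\noindent{\bf Main Result}. {\it Suppose that $f$ is semiconformal for some real analytic Riemannian metric on $\U$.
\begin{enumerate}
\item For $0<\delta\ll\epsilon\ll1$, the inclusion
$$
B_\epsilon\cap f^{-1}(\D_\delta^*)\ \hookrightarrow\ \B_\epsilon\cap F^{-1}(\D_\delta^*)
$$
is a fiber homotopy equivalence over $\D_\delta^*$. Consequently, up to fiber homotopy equivalence, the Milnor fibrations of simple \L-analytic functions are precisely the Milnor fibrations of complex analytic functions.
\item If $\0$ is a critical point of $f$, then $\dim_\0\Sigma F\geq n/2$. Equality holds if and only if $n$ is even and a real analytic change of coordinates turns $f$ into a holomorphic function on $\C^{n/2}$ with an isolated critical point.
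\end{enumerate}}

\medskip

The two parts are proved in Theorems~\ref{thm:main} and~\ref{thm:holo}. The first transfers the three special properties above to semiconformal functions (Corollary~\ref{cor:laws}), and gives a monodromy theorem for harmonic morphisms on compact analytic manifolds (Corollary~\ref{cor:global}). In terms of \L-weights it is sharp: for every $\rho<1$, the monodromy theorem fails for some polynomial whose \L-weight exceeds $\rho$ (Proposition~\ref{prop:sharp}).

Both parts have versions for maps into $\R^k$ with $k\geq3$; see Theorem~\ref{thm:higher} and Corollary~\ref{cor:quadratic}. In particular, for every $k\geq2$, a non-constant semiconformal map is never topologically a submersion at a critical point (Corollary~\ref{cor:branch}).

\section{Elliptic Functions}\label{sec:elliptic}

In this section, we isolate the property of semiconformal functions on which the first part of the Main Result depends.

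Fix a ball $\W$ about $\0$ in $\C^n$ on which $F$ is defined and $\Sigma F\subseteq V(F):=F^{-1}(0)$. We shrink $\W$ whenever it is convenient. Write $z=x+iy$ with $x,y\in\R^n$, let $\nabla F:=(\partial F/\partial z_1,\dots,\partial F/\partial z_n)$, and let a dot denote the standard complex {\it bilinear} product.

For fixed $y$, the derivative of the translate $x\mapsto F(x+iy)$ is the real linear map
$$
A(z):\R^n\rightarrow\C,\qquad v\mapsto\nabla F(z)\cdot v.
$$
Its singular values $\sigma_1(z)\geq\sigma_2(z)$ satisfy
$$
\sigma_1^2+\sigma_2^2=|\nabla F|^2\qquad\text{and}\qquad \sigma_2=\min_{|\lambda|=1}\big|\im(\lambda\nabla F)\big|.
$$
The \L-weight of $f$ is the infimum of $2\sigma_1\sigma_2/(\sigma_1^2+\sigma_2^2)$ over the real points at which $\nabla F\neq\0$. Thus $f$ has positive \L-weight at $\0$ if and only if, for some $c>0$, we have $\sigma_2\geq c|\nabla F|$ at all {\it real} points near $\0$. Similarly, a map into $\R^k$ has positive \L-weight if and only if the $k$-th singular value of its derivative is at least a fixed positive multiple of the first (Proposition 3.11 of \cite{massey}).

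\begin{defn}\label{def:elliptic} The function $f$ is {\bf elliptic at $\0$} if there exists $c\in(0,1)$ such that $\sigma_2(z)\geq c|\nabla F(z)|$ for all $z$ in a neighborhood of $\0$ in $\C^n$.
\end{defn}

In other words, we require a uniform positive lower bound for the \L-weights of all small imaginary translates of $f$. In particular, $f$ itself has positive \L-weight at $\0$, and its critical locus near $\0$ is $\R^n\cap\Sigma F$.

\begin{prop}\label{prop:elliptic} A semiconformal function $f$ is elliptic at $\0$.
\end{prop}
\begin{proof} Extend the metric $g$ holomorphically to $\W$, and let $Q_z(\xi):=\sum g^{jl}(z)\xi_j\xi_l$ be the dual quadratic form. Semiconformality says that $Q_x(\nabla F(x))=0$ for real $x$. By the identity theorem,
$$
Q_z(\nabla F(z))=0\quad\text{for all } z\in\W.\leqno{(\dagger)}
$$
If $f$ were not elliptic, there would be points $z_j\rightarrow\0$ outside $\Sigma F$, and complex numbers $\lambda_j$ of modulus $1$, such that $\lambda_j\nabla F(z_j)/|\nabla F(z_j)|$ converges to a real unit vector $\xi$. Then $(\dagger)$ gives $Q_\0(\xi)=0$, which is impossible because $g$ is positive definite.
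\end{proof}

\begin{rem} The proof applies whenever $f$ solves an analytic equation $P(x,\nabla f)=0$, where $P(x,\xi)$ is a homogeneous polynomial in $\xi$ and $P(\0,\xi)\neq0$ for real $\xi\neq\0$. This explains the word ``elliptic''.
\end{rem}

The next lemma, which is standard, will reduce maps into $\R^k$ to functions.

\begin{lem}\label{lem:phi} Let $k\geq2$, and let $\gamma$ be a real analytic Riemannian metric near $\0\in\R^k$. There is a germ of a semiconformal submersion $\phi:(\R^k,\0)\rightarrow(\C,0)$. If $G:(\R^n,\0)\rightarrow(\R^k,\0)$ is semiconformal, then $\phi\circ G$ is semiconformal and has the same critical points as $G$.
\end{lem}
\begin{proof} Take coordinates $s_1,\dots,s_k$ which are orthonormal at $\0$. Near $s=\0$ and $\xi=(1,i,0,\dots,0)$, the equation $\sum\gamma^{ab}(s)\xi_a\xi_b=0$ can be solved holomorphically for $\xi_2$. The Cauchy--Kovalevskaya theorem then gives a solution of $\sum\gamma^{ab}\,\partial_a\phi\,\partial_b\phi=0$ with $\phi=s_1$ on $\{s_2=0\}$ and $d_\0\phi=ds_1+i\,ds_2$. The last sentence follows from Definition~\ref{def:semi}, which also shows that $d_xG$ is either zero or surjective.
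\end{proof}

\section{Known Results on Milnor Fibrations}\label{sec:known}

Here we state the theorems that we shall quote. The first combines Theorems 3.12, 4.4 and 5.7 and Lemma 4.3 of \cite{massey}.

\begin{thm}\label{thm:massey} Let $G:(\R^n,\0)\rightarrow(\R^k,\0)$ be a non-constant real analytic germ with positive \L-weight at $\0$. There exists $\epsilon_0>0$ such that, for all $0<\epsilon'<\epsilon<\epsilon_0$, there exists $\delta>0$ with the following properties.
\begin{enumerate}
\item The restrictions of $G$ to $B_\epsilon$ and to $B_{\epsilon'}$ are smooth, locally trivial fibrations over $\{0<|t|<\delta\}$.
\item For $0<|t|<\delta$, the inclusion $B_{\epsilon'}\cap G^{-1}(t)\hookrightarrow B_\epsilon\cap G^{-1}(t)$ is a homotopy equivalence.
\end{enumerate}
\end{thm}

Item 2 holds because, by Massey's Lemma 4.3, the function $|x|^2$ has no critical points on $G^{-1}(t)$ in the closed shell between the two spheres. We denote the fiber by $M_G$. The theorem applies to elliptic functions, to holomorphic functions, and to semiconformal maps written in any analytic coordinates.

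Let $T$ denote the monodromy on the cohomology of a Milnor fiber over $\D_\delta^*$, and let $\Lambda$ denote the Lefschetz number.

\begin{thm}\label{thm:complex} Let $F:(\C^n,\0)\rightarrow(\C,0)$ be a non-constant holomorphic germ which vanishes to order $d$ at $\0$.
\begin{enumerate}
\item {\rm (Monodromy theorem, \cite{sga}, \cite{lemono})} There is an integer $N\geq1$ such that, at every point of $V(F)$ near $\0$, we have $(T^N-1)^{j+1}=0$ on the $j$-th complex cohomology of the Milnor fiber.
\item {\rm (A'Campo, Deligne, \cite{acampo1}, \cite{acampo2})} $\Lambda(T^j)=0$ for $0<j<d$.
\item {\rm (Navarro Aznar, \cite{navarro})} $H^*(M_F;\Q)$ carries a mixed Hodge structure, compatible with cup products.
\item {\rm (See Chapter 3 of \cite{dimca})} The number of connected components of $M_F$ is the largest $r$ such that $F$ is the $r$-th power of a holomorphic germ.
\end{enumerate}
\end{thm}

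In Section~\ref{sec:holo}, we shall also need the non-splitting theorem of Gabrielov \cite{gabrielov}, Lazzeri \cite{lazzeri} and L\^e \cite{lesplit}.

\begin{thm}\label{thm:nonsplit} Let $h_u$ be a holomorphic deformation of a germ $h_0:(\C^m,\0)\rightarrow(\C,0)$ with an isolated critical point. Suppose that, for all small $u$, all critical points of $h_u$ near $\0$ have the same critical value. Then $h_u$ has exactly one critical point near $\0$.
\end{thm}

Finally, we shall compare neighborhoods of different shapes by means of an elementary observation.

\begin{lem}\label{lem:four} Let $Y_1\subseteq Y_2\subseteq Y_3\subseteq Y_4$ be topological spaces. If $Y_1\hookrightarrow Y_3$ and $Y_2\hookrightarrow Y_4$ are homotopy equivalences, then so are all of the inclusions.
\end{lem}
\begin{proof} The first hypothesis gives $Y_2\hookrightarrow Y_3$ a right homotopy inverse, and the second gives it a left homotopy inverse. It is therefore a homotopy equivalence, and the rest follows.
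\end{proof}

\section{The Main Theorem}\label{sec:main}

Suppose that $f$ is elliptic at $\0$, and that the inequality of Definition~\ref{def:elliptic} holds on $\W$ with constant $c$. We shall move each point of a complex fiber to a real point of the same fiber. Round balls are not preserved by this motion, so we use the convex sets
$$
\Omega_\epsilon:=\{x+iy\ |\ |x|+|y|/c<\epsilon\}.
$$
Note that $\Omega_\epsilon\cap\R^n=B_\epsilon$ and $\B_{c\epsilon/2}\subseteq\Omega_\epsilon\subseteq\B_\epsilon$.

\begin{lem}\label{lem:retract} Suppose that $\B_\epsilon\subseteq\W$. There is a strong deformation retraction of $\Omega_\epsilon-V(F)$ onto $B_\epsilon-V(f)$ which preserves the value of $F$.
\end{lem}
\begin{proof} Let $z=x+iy\in\Omega_\epsilon-V(F)$. Then $\nabla F(z)\neq\0$, so $A(z)$ is surjective. Let $v(z)\in\R^n$ be the solution of least norm of
$$
\nabla F(z)\cdot v=i\,\nabla F(z)\cdot y.
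$$
It depends smoothly on $z$, and
$$
|v(z)|\leq\frac{|\nabla F(z)|\,|y|}{\sigma_2(z)}\leq\frac{|y|}{c}.
$$
Consider the differential equation $\dot z=v(z)-iy$. By the choice of $v$, the function $F$ is constant along each solution. Moreover,
$$
y(\tau)=e^{-\tau}y(0)\qquad\text{and}\qquad|\dot x(\tau)|\leq e^{-\tau}|y(0)|/c,
$$
so $|x|+|y|/c$ does not increase. Hence each solution remains in a compact subset of $\Omega_\epsilon-V(F)$, and exists for all $\tau\geq0$.

The same two formulas show that, as $\tau\rightarrow\infty$, the solutions converge to real points, uniformly in the initial point. Thus the flow extends continuously to $\tau\in[0,\infty]$. It fixes the real points, since $v=\0$ when $y=\0$.
\end{proof}

\begin{rem} The idea behind this lemma is the non-characteristic deformation principle of linear partial differential equations and sheaf theory; see \cite{ks}. Ellipticity says that $\R^n$ is uniformly non-characteristic for the fibers of $F$.

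If $f$ is a simple \L-analytic {\it polynomial}, then the inequality holds on all of $\C^n$ with $c=1/\sqrt2$. The proof then shows that, for every regular value $t$ of $F$, the affine hypersurface $F^{-1}(t)$ deformation retracts onto $f^{-1}(t)$.
\end{rem}

\begin{thm}\label{thm:main} Suppose that $f$ is elliptic at $\0$; for instance, suppose that $f$ is semiconformal. Then, for $0<\delta\ll\epsilon\ll1$, the inclusion of $B_\epsilon\cap f^{-1}(\D_\delta^*)$ into $\B_\epsilon\cap F^{-1}(\D_\delta^*)$ is a fiber homotopy equivalence over $\D^*_\delta$.
\end{thm}
\begin{proof} Let $\epsilon':=c\epsilon/2$, and choose $\delta$ as in Theorem~\ref{thm:massey} for both $f$ and $F$. For $t\in\D_\delta^*$, consider
$$
B_{\epsilon'}\cap f^{-1}(t)\ \subseteq\ \B_{\epsilon'}\cap F^{-1}(t)\ \subseteq\ \Omega_\epsilon\cap F^{-1}(t)\ \subseteq\ \B_\epsilon\cap F^{-1}(t).
$$
The inclusion of the first space into the third factors through $B_\epsilon\cap f^{-1}(t)$. It is a homotopy equivalence by Theorem~\ref{thm:massey} for $f$ and Lemma~\ref{lem:retract}. The inclusion of the second into the fourth is a homotopy equivalence by Theorem~\ref{thm:massey} for $F$.

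By Lemma~\ref{lem:four}, the inclusion of the third into the fourth is a homotopy equivalence. Using Lemma~\ref{lem:retract} again, so is $B_\epsilon\cap f^{-1}(t)\hookrightarrow\B_\epsilon\cap F^{-1}(t)$. A map of bundles over $\D_\delta^*$ which is a homotopy equivalence on each fiber is a fiber homotopy equivalence, by Theorem 6.3 of \cite{dold}.
\end{proof}

Conversely, a holomorphic function on $\C^m$ is a simple \L-analytic function on $\R^{2m}$. This completes the proof of the first part of the Main Result. Combining Theorems~\ref{thm:main} and~\ref{thm:complex}, we obtain:

\begin{cor}\label{cor:laws} Suppose that $f$ is elliptic at $\0$ and vanishes there to order $d$. Then:
\begin{enumerate}
\item the eigenvalues of the monodromy on $H^j(M_f;\C)$ are roots of unity, and its Jordan blocks have size at most $j+1$;
\item $\Lambda(T^j)=0$ for $0<j<d$, and so $\Lambda(T)=0$ if $\0$ is a critical point;
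\item $H^*(M_f;\Q)$ carries a mixed Hodge structure, compatible with cup products;
\item the number of connected components of $M_f$ is the largest $r$ such that $f$ is the $r$-th power of a complex-valued real analytic germ.
\end{enumerate}
\end{cor}

There is also a monodromy theorem for degenerations of compact fibers.

\begin{cor}\label{cor:global} Let $f$ be a proper, non-constant, semiconformal map from a connected real analytic Riemannian manifold $Y$ to a Riemann surface. Then the monodromy around any critical value, acting on the complex cohomology of a nearby fiber, is quasi-unipotent.
\end{cor}
\begin{proof} Take a holomorphic coordinate in which the critical value is $0$, and let $X:=f^{-1}(0)$. Near each point of the compact set $X$, the critical locus is contained in $X$. Hence $f$ is a fibration over a small punctured disk $\D^*_\delta$.

Let $\pi:\widetilde Y\rightarrow Y$ be the natural map from the pull-back of this fibration to the universal cover of $\D_\delta^*$, and let $\mathcal K$ be the restriction of $R\pi_*\C$ to $X$. The deck transformation $T$ acts on $\mathcal K$. Since $f$ is proper, $H^*(X;\mathcal K)$ is the cohomology of a nearby fiber. By Theorem~\ref{thm:massey}, the stalk cohomology of $\mathcal K$ at $p$ is the cohomology of the Milnor fiber of $f$ at $p$.

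By Theorem~\ref{thm:main}, Item 1 of Theorem~\ref{thm:complex}, and the compactness of $X$, there is an $N$ such that $(T^N-1)^{j+1}$ vanishes on the sheaf $\mathcal H^j(\mathcal K)$ for every $j$. The hypercohomology spectral sequence shows that $T^N-1$ is nilpotent on $H^*(X;\mathcal K)$.
\end{proof}

We now turn to targets of higher dimension.

\begin{thm}\label{thm:higher} Let $k\geq3$, and let $G:(\R^n,\0)\rightarrow(\R^k,\0)$ be a non-constant semiconformal germ. Let $f:=\phi\circ G$, with $\phi$ as in Lemma~\ref{lem:phi}, and let $F$ be the complexification of $f$. Then $M_G$, $M_f$ and $M_F$ are homotopy equivalent, and the monodromy of $F$ is trivial. If $\0$ is a critical point of $G$, then $\chi(M_G)=0$.
\end{thm}
\begin{proof} Use $\phi$ as the first coordinate in $\R^k=\C\times\R^{k-2}$, and write $G=(f,G')$. Fix a small $\epsilon$, and choose $\delta$ so that the restriction of $G$ to $B_\epsilon$ is a fibration over the punctured ball of radius $2\delta$. Choose $\epsilon'<\epsilon$ so that $|G'|<\delta$ on $B_{\epsilon'}$. For sufficiently small $t\in\C-\{0\}$, consider
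$$
B_{\epsilon'}\cap G^{-1}(t,\0)\ \subseteq\ B_{\epsilon'}\cap f^{-1}(t)\ \subseteq\ B_\epsilon\cap f^{-1}(t)\cap\{|G'|<\delta\}\ \subseteq\ B_\epsilon\cap f^{-1}(t).
$$
The third space is a bundle over a ball, with fiber $B_\epsilon\cap G^{-1}(t,\0)$. Thus Theorem~\ref{thm:massey}, applied to $G$ and to $f$, gives the two hypotheses of Lemma~\ref{lem:four}. So the first inclusion is a homotopy equivalence.

It follows that the Milnor fibration of $f$, over a small circle, is fiber homotopy equivalent to the restriction of the Milnor fibration of $G$ to a circle in $\C\times\{\0\}$. As $k\geq3$, that circle is null-homotopic in the punctured ball. Hence $T=1$ for $f$, and also for $F$ by Theorem~\ref{thm:main}. At a critical point, Corollary~\ref{cor:laws} gives $\chi(M_G)=\Lambda(T)=0$.
\end{proof}

\begin{cor}\label{cor:branch} Let $k\geq2$, and let $G:(\R^n,\0)\rightarrow(\R^k,\0)$ be a non-constant semiconformal germ. The following are equivalent:
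\begin{enumerate}
\item $G$ is a submersion at $\0$;
\item $G$ is topologically equivalent to a linear projection;
\item $M_G$ has the rational cohomology of a point.
\end{enumerate}
\end{cor}
\begin{proof} Item 1 implies Item 2. If Item 2 holds, choose a product neighborhood for $G$ which lies between two balls $B_{\epsilon'}$ and $B_\epsilon$. The homotopy equivalence in Item 2 of Theorem~\ref{thm:massey} then factors through a disk, so $M_G$ is contractible.

Suppose that Item 3 holds. If $k\geq3$, then $\chi(M_G)=1$, and $\0$ is not critical by Theorem~\ref{thm:higher}. If $k=2$, then $\phi$ is a coordinate on the target and $\Lambda(T)=1$, so $\0$ is not critical by Corollary~\ref{cor:laws}.
\end{proof}

A'Campo's theorem was used in a similar spirit, for pluriharmonic maps, by Zhong and Wang \cite{zhongwang}.

\medskip

The next example shows that Theorem~\ref{thm:main} cannot be explained by a hidden complex structure on $\R^n$.

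\begin{exm}\label{exm:quat} The function $f:=(zv+uw)(z\overline w-u\overline v)$ on $\C^4=\R^8$ is simple \L-analytic; see \cite{riedler}. For fixed $(z,u)\neq\0$, the two factors form a real linear coordinate system in $(v,w)$. Hence $f^{-1}(1)\cong(\C^2-\{\0\})\times\C^*$. By homogeneity and Theorem~\ref{thm:massey}, $M_f\simeq f^{-1}(1)\simeq S^3\times S^1$, and so $H^4(M_f)\neq0$.

On the other hand, the Milnor fiber of a holomorphic function on $\C^4$ has the homotopy type of a complex of dimension at most $3$ (Theorem 5.1 of \cite{milnor}). Thus $f$ is not holomorphic in any coordinates on $\R^8$.
\end{exm}

Positive \L-weight cannot replace ellipticity: the homeomorphism $z\mapsto|z|^2z$ of $\C$ has positive \L-weight and a critical point. In fact, no lower bound smaller than $1$ on the \L-weight implies the monodromy theorem. Our examples are built from braids, in the manner of \cite{looijenga} and \cite{bode}.

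\begin{prop}\label{prop:sharp} For every $\rho<1$, there is a polynomial $f:(\R^4,\0)\rightarrow(\C,0)$ with an isolated critical point, and with \L-weight greater than $\rho$ near $\0$, whose monodromy has a real eigenvalue less than $-1$.
\end{prop}
\begin{proof} Let $s_1,s_2$ be the standard generators of the braid group on three strands, and let $\beta:=(s_1s_2^{-1})^3$. This is a pure braid. We may represent it by Laurent polynomials $a_1,a_2,a_3$, with exponents in $[-e,e]$, whose values at each point of the unit circle are distinct. For a large even integer $N$, put
$$
b_j(v):=v^N|v|^{2e}a_j(v/\overline v),\qquad f(u,v):=\prod_{j=1}^3\big(u-b_j(v)\big).
$$
This is a polynomial in $u$, $v$ and $\overline v$.

Suppose that $v\neq0$. Let $r:=|v|^{N+2e}$, $R_j:=\prod_{l\neq j}(u-b_l)$, and $R:=\max_j|R_j|>0$. With constants independent of $N$, we have
$$
f_u=\sum R_j,\qquad vf_v=-N\sum b_jR_j+O(rR),\qquad \overline vf_{\overline v}=O(rR).
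$$
Since $\sum b_jR_j=uf_u-3f$ and the $b_j$ are distinct, the sums $\sum R_j$ and $\sum b_jR_j$ never vanish together. The triples $(b_j/r)$ lie in a compact set of distinct triples which does not depend on $N$, and $|\sum R_j|/R\rightarrow3$ as $u/r\rightarrow\infty$. Hence there is a $\kappa>0$, independent of $N$, such that
$$
r\,\Big|\sum R_j\Big|+\Big|\sum b_jR_j\Big|\geq\kappa rR.
$$
When $|v|$ is so small that $Nr\leq|v|$, it follows that $|f_u|+|f_v|\geq(\kappa N-O(1))\,rR/|v|$. Thus $\partial f\neq0$ and $|\overline\partial f|=O(1/N)\,|\partial f|$. When $v=0$, we have $\overline\partial f=0$ and $f_u=3u^2$.

Both singular values of $df$ lie within $|\overline\partial f|$ of $|\partial f|$. Therefore, for large $N$, the origin is an isolated critical point, and the \L-weight near it exceeds $\rho$.

The link of $f$ is the closure of $\beta^2$ followed by $N$ full twists, oriented as a closed braid. It is fibered by Theorem 11.2 of \cite{milnor}, and the characteristic polynomial of the monodromy on $H^1(M_f)$ is its one-variable Alexander polynomial $\Delta(t)$. Let $L(t)$ be the reduced Burau matrix of $\beta^2$. The full twist has matrix $t^3I$, and the matrix of $s_1s_2^{-1}$ has determinant $1$ and trace $1-t-t^{-1}$. By Burau's formula (Theorem 3.11 of \cite{birman}), up to a factor $\pm t^j$,
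$$
(1+t+t^2)\Delta(t)=\det\big(I-t^{3N}L(t)\big)=1-t^{3N}\tr L(t)+t^{6N}.
$$
The sixth power of a $2\times2$ matrix of determinant $1$ and trace $3$ has trace $322$. So the right-hand side equals $-320$ at $t=-1$. It tends to $+\infty$ as $t\rightarrow-\infty$, and therefore $\Delta$ has a root less than $-1$.
\end{proof}

\section{Recognizing Holomorphic Singularities}\label{sec:holo}

Throughout this section, $f$ is semiconformal for the metric $g$, and $\0$ is a critical point of $f$. We now use the equation $(\dagger)$ itself, and not only ellipticity. Take $\W$ so small that each irreducible component of $\Sigma F$ contains $\0$ and is irreducible as a germ there.

Let $\operatorname{Bl}\subseteq\W\times\PP^{n-1}$ be the closure of the graph of $z\mapsto[\nabla F(z)]$ over $\W-\Sigma F$, i.e., the blow-up of the Jacobian ideal. The part lying over $\Sigma F$ is the exceptional divisor $E$, which has pure dimension $n-1$. Let $E_1,\dots,E_q$ be the irreducible components of $E$ which meet the fiber over $\0$, and let $Z_\alpha$ be the image of $E_\alpha$ in $\W$. By properness, the $Z_\alpha$ are irreducible analytic sets whose union is $\Sigma F$ near $\0$.

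The first assertion of the next lemma is well known (see \cite{hms}); we include its short proof.

\begin{lem}\label{lem:conormal} Each $E_\alpha$ is the projectivized conormal variety of $Z_\alpha$. The conormal space at a smooth point $z$ of $Z_\alpha$ is totally isotropic for $Q_z$. In particular, $\dim Z_\alpha\geq n/2$.
\end{lem}
\begin{proof} Let $\Gamma$ be the normalization of $\{(z,\xi)\ |\ \xi\neq\0,\ (z,[\xi])\in\operatorname{Bl}\}$, and let $\theta:=\xi\cdot dz$. Away from $\Sigma F$, the form $\theta$ is a multiple of $dF$.

Let $D$ be an irreducible divisor in $\Gamma$ which maps onto the cone over $E_\alpha$. At a general point of $D$, both $\Gamma$ and $D$ are smooth, and $F=\tau^a$ for some $a\geq1$ and some local equation $\tau$ of $D$. Then $\theta\wedge d\tau=0$, so $\theta$ restricts to zero on $D$. By generic smoothness of $D\rightarrow Z_\alpha$, this says that $\xi$ annihilates $T_zZ_\alpha$ for general $(z,[\xi])\in E_\alpha$. Thus $E_\alpha$ is contained in the projectivized conormal variety. Both are irreducible of dimension $n-1$, so they are equal.

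By $(\dagger)$, we have $Q_z(\xi)=0$ on all of $\operatorname{Bl}$. So the conormal spaces are totally isotropic, and their dimension is at most $n/2$.
\end{proof}

\begin{thm}\label{thm:holo} We have $\dim_\0\Sigma F\geq n/2$, and the following are equivalent:
\begin{enumerate}
\item $\dim_\0\Sigma F=n/2$;
\item $\0$ is an isolated critical point of $f$, and the set $\Sigma F$ is smooth at $\0$;
\item $n=2m$ and $f=h\circ\psi$, where $\psi:(\R^n,\0)\rightarrow(\C^m,\0)$ is a real analytic diffeomorphism and $h$ is a holomorphic germ with an isolated critical point.
\end{enumerate}
In this case, $f$ is also pseudoholomorphic for a real analytic, $g$-orthogonal almost complex structure near $\0$.
\end{thm}
\begin{proof} The inequality is contained in Lemma~\ref{lem:conormal}.

Suppose that Item 3 holds. The holomorphic extension $\Psi:(\C^n,\0)\rightarrow(\C^m,\0)$ of $\psi$ is a submersion, and $F=h\circ\Psi$. So $\Sigma F=\Psi^{-1}(\0)$ is smooth, and Item 2 holds.

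Suppose that Item 2 holds. Then $\Sigma F$ is one of the $Z_\alpha$, so its conormal space at $\0$ is isotropic and contains no non-zero real covector. A real linear functional on $\C^n$ which vanishes on $\R^n$ has the form $\im(\xi\cdot z)$ with $\xi$ real. It vanishes on the complex space $T_\0\Sigma F$ only if $\xi$ is conormal. Hence $\Sigma F$ is transverse to $\R^n$, and the critical locus of $f$ is a manifold of dimension $2\dim_\0\Sigma F-n$. This gives Item 1.

Suppose now that Item 1 holds, and put $m:=n/2$. Each $Z_\alpha$ has dimension $m$, and so is an irreducible component of $\Sigma F$. We prove Item 3 in four steps.

\smallskip

\noindent{\it Step 1: each $Z:=Z_\alpha$ is smooth at $\0$.} We use the holomorphic extension of $g$, with its Levi-Civita connection $\nabla^g$ and its exponential map. At a smooth point of $Z$, the space $(T_zZ)^\perp$ is isotropic of dimension $m$, and so it equals $T_zZ$.

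For vector fields $X,Y,W$ tangent to the smooth part of $Z$, consider $g(\nabla^g_XY,W)$. It is symmetric in $X$ and $Y$, because $g([X,Y],W)=0$. It is skew-symmetric in $Y$ and $W$, because $g(Y,W)=0$. These two symmetries force it to vanish. Thus $\nabla^g_XY$ is tangent to $Z$, i.e., the smooth part of $Z$ is totally geodesic.

Choose $r>0$ so that $\exp_z(v)$ is defined and lies in $\W$ whenever $|z|,|v|<r$. Let $z$ be a smooth point of $Z$ with $|z|<r$. Then $\exp_z(v)\in Z$ for small $v\in T_zZ$, and hence, by the identity theorem, for all $v\in T_zZ$ with $|v|<r$. Take smooth points $z_j\rightarrow\0$ whose tangent spaces converge to an $m$-plane $S$. In the limit, $Z$ contains the smooth $m$-dimensional germ $\exp_\0(S)$. As the germ of $Z$ is irreducible, the two are equal.

\smallskip

\noindent{\it Step 2: there is only one $Z_\alpha$.} By Step 1 and Lemma~\ref{lem:conormal}, every limit of $\nabla F/|\nabla F|$ at $\0$ annihilates one of the planes $T_\0Z_\alpha$. Choose complex linear coordinates $(w,u)\in\C^m\times\C^m$ such that $\{u=\0\}$ is transverse to all of these planes. Then no such limit annihilates $\{u=\0\}$. So there is a constant $C$ such that, near $\0$,
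$$
|\partial F/\partial u|\leq C\,|\partial F/\partial w|.
$$
Consequently, the critical points of $h_u:=F(\,\cdot\,,u)$ are exactly the points of $\Sigma F$ lying over $u$. Each $Z_\alpha$ is a graph over the $u$-space, and contributes one such point. In particular, $h:=h_\0$ has an isolated critical point.

Since $\Sigma F\subseteq V(F)$, all critical values of $h_u$ are $0$. By Theorem~\ref{thm:nonsplit}, the graphs coincide. Thus $\Sigma F$ is smooth, $S:=T_\0\Sigma F$ is a maximal isotropic subspace, and every limit of $\nabla F/|\nabla F|$ at $\0$ annihilates $S$.

\smallskip

\noindent{\it Step 3: there are $m$ independent holomorphic vector fields which annihilate $F$.} Taking constant linear combinations of a holomorphic $g$-orthonormal frame, we obtain a frame $e_1,\dots,e_m,e'_1,\dots,e'_m$ near $\0$ such that the $e'_j(\0)$ span $S$ and
$$
g(e_j,e_l)=g(e'_j,e'_l)=0,\qquad g(e_j,e'_l)=\delta_{jl}.
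$$
In this frame, $(\dagger)$ becomes
$$
\sum_{j=1}^m(e_jF)(e'_jF)=0.\leqno{(\ddagger)}
$$
By the last sentence of Step 2, $\sum|e'_jF|\leq\sum|e_jF|$ near $\0$. Hence the $m$ functions $e_jF$ vanish together exactly on $\Sigma F$, which has codimension $m$. They therefore form a regular sequence in $\mathcal O_{\C^n,\0}$.

All relations among the terms of a regular sequence are Koszul relations. Applying this to $(\ddagger)$, we find holomorphic germs $b_{jl}=-b_{lj}$ such that $e'_jF=\sum_lb_{jl}\,e_lF$. The vector fields
$$
X_j:=e'_j-\sum_lb_{jl}\,e_l
$$
are linearly independent and satisfy $X_jF=0$. Their flows preserve $F$, and hence $\Sigma F$. So the $X_j(\0)$ form a basis of $S$.

\smallskip

\noindent{\it Step 4: the change of coordinates.} Let $\Phi^j_\tau$ be the flow of $X_j$ for complex time $\tau$, and put
$$
\Phi(w,\tau_1,\dots,\tau_m):=\Phi^1_{\tau_1}\circ\dots\circ\Phi^m_{\tau_m}(w,\0).
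$$
Since $S$ is transverse to $\{u=\0\}$, the map $\Phi$ is a local biholomorphism, and $F(\Phi(w,\tau))=h(w)$. Let $\Psi$ be the $w$-component of $\Phi^{-1}$. Then $F=h\circ\Psi$ and $\ker d_\0\Psi=S$. As $S$ is isotropic, it contains no non-zero real vector. So the restriction $\psi$ of $\Psi$ to $\R^n$ is a local real analytic diffeomorphism onto $\C^m$, and $f=h\circ\psi$. This proves Item 3.

\smallskip

Finally, $g(X_j,X_l)=-b_{jl}-b_{lj}=0$. So, along $\R^n$, the $X_j$ span the $(0,1)$-spaces of a $g$-orthogonal almost complex structure, and $X_jF=0$ says that $f$ is pseudoholomorphic.
\end{proof}

\begin{rem} Suppose, in addition, that $g$ is Euclidean and $f$ is a homogeneous polynomial. The terms of lowest degree in $X_jF=0$ show that the constant fields $X_j(\0)$ annihilate $F$. So $f$ is holomorphic for a constant orthogonal complex structure on $\R^n$.
\end{rem}

For targets of dimension at least three, the same hypothesis leaves only quadratic singularities.

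\begin{cor}\label{cor:quadratic} In the situation of Theorem~\ref{thm:higher}, suppose that $\0$ is a critical point of $G$ and that $\dim_\0\Sigma F=n/2$. Use coordinates which are orthonormal at the two origins, and let $P$ be the quadratic part of $G$. Then $P$ is a simple \L-map with an isolated critical point, and $G$ is topologically right-equivalent to $P$.
\end{cor}
\begin{proof} By Theorem~\ref{thm:holo}, $f=h\circ\psi$. Let $\mu$ be the Milnor number of $h$. By Theorem~\ref{thm:higher},
$$
0=\chi(M_h)=1+(-1)^{m-1}\mu.
$$
Thus $\mu=1$, so the critical point of $h$ is non-degenerate, and $|d_xf|$ is at least a positive multiple of $|x|$. Since $G$ is semiconformal, the same is true of the $k$-th singular value of $d_xG$.

Write $G=P+K$, where $K$ vanishes to order at least three. Near $\0$, the lower bound persists for $G_s:=P+sK$, uniformly in $s\in[0,1]$. In particular, $P$ has an isolated critical point. The solution of least norm of $d_xG_s(v)=-K(x)$ is a time-dependent vector field, smooth away from $\0$ and of size $O(|x|^2)$. Its flow from $s=0$ to $s=1$ is a homeomorphism germ $H$ with $G\circ H=P$. The terms of degree two in the semiconformality equations for $G$ say that $P$ is a simple \L-map.
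\end{proof}

The quadratic maps which occur here are those classified in \cite{ouwood} and \cite{ou}; the Hopf maps are the basic examples.

\section{Comments and Questions}\label{sec:comments}

Theorem~\ref{thm:main} needs no hypothesis on the critical locus. The criterion in Theorem~\ref{thm:holo}, however, involves the complex critical locus, and we have not been able to replace it by a condition on the real one alone.

\begin{ques} Suppose that $f$ is semiconformal and has an isolated critical point at $\0$. Must $\dim_\0\Sigma F=n/2$?
\end{ques}

By Theorem~\ref{thm:holo}, a counterexample would have a singular $\Sigma F$, of dimension greater than $n/2$, with only one real point. Lemma~\ref{lem:conormal} does not exclude this by itself: the cone $\{z\cdot z=0\}$ has isotropic conormal spaces and only one real point.

\medskip

Our arguments use analyticity from the start, while harmonic morphisms make sense for smooth metrics.

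\begin{ques} Do Item 1 of Corollary~\ref{cor:laws} and the equivalence of Items 1 and 2 of Corollary~\ref{cor:branch} hold for harmonic morphisms of $C^\infty$ Riemannian manifolds, at those critical points where a Milnor fibration exists?
\end{ques}

Finally, the mixed Hodge structure in Corollary~\ref{cor:laws} is transported from the complex fiber. For a harmonic morphism to a surface, the real Milnor fiber is a minimal submanifold (see \cite{bairdwood}).

\begin{ques} Can the Hodge and weight filtrations be described in terms of the geometry of this minimal submanifold?
\end{ques}

\end{document}
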